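\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bdy}{\partial}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Large volume fibred knots with a common surgery]{Large volume fibred knots with a common longitudinal surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In each genus greater than one we construct hyperbolic fibred knots in the three-sphere, of unbounded volume, that all have the same longitudinal surgery. So the genus and the rank of knot Floer homology together do not bound the volume of a fibred knot. In genus two we find every such example, and deduce that knot Floer homology does bound the volume once its Maslov grading is used.
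\end{abstract}

\maketitle
\setcounter{section}{1}

Here is our main result.

\begin{theorem}\label{Thm:Main}
For each $g>1$ there is a closed oriented three-manifold $N$, and a sequence of knots $K_n\subset S^3$, such that the following hold.
\begin{enumerate}
\item\label{Itm:Fibred} Every $K_n$ is fibred and has genus $g$.
\item\label{Itm:Volume} Every $K_n$ is hyperbolic, and $\vol(S^3-K_n)$ tends to infinity.
\item\label{Itm:Surgery} Longitudinal surgery on every $K_n$ yields $N$.
\item\label{Itm:Floer} For each $k$, the dimension of $\HFK(K_n,k)$ does not depend on $n$.
\end{enumerate}
\end{theorem}

Here $\HFK(K,k)$ is knot Floer homology, over $\ZZ/2$, in Alexander grading $k$. All homeomorphisms preserve orientation.

\begin{remark}
The monodromies of the $K_n$ become conjugate when the fibre is capped off. In particular the knots share a Seifert form. We may take $N$ to be a graph manifold: its $g$--fold cyclic cover is the longitudinal surgery on a connected sum of $g$ trefoils.
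\end{remark}

Baker, Futer, Purcell, and Schleimer~\cite{BFPS} showed that the genus and Seifert form of a fibred knot do not bound its volume. In their examples the longitudinal surgeries have large volume as well. Aougab, Futer, and Taylor~\cite{AFT} later bounded the volume in terms of the genus and the rank of knot Floer homology, when the monodromy is strongly irreducible. Theorem~\ref{Thm:Main} shows that this hypothesis cannot be dropped, even in $S^3$. For more on the background, see Remark~\ref{Rem:Other}.

In genus two our construction is the only obstruction. This gives a converse.

\begin{theorem}\label{Thm:GenusTwo}
There is a constant $C$, and a list of three closed oriented three-manifolds, as follows. Suppose that $K\subset S^3$ is a hyperbolic fibred knot of genus two. Let $r$ be the total dimension of $\HFK(K)$. Let $m$ be the Maslov grading of the generator of $\HFK(K,2)$.
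\begin{enumerate}
\item\label{Itm:Bigraded} We have $\vol(S^3-K)\le C\log(r+|m|)$.
\item\label{Itm:List} If the longitudinal surgery on $K$ is not on the list, then $\vol(S^3-K)\le C\log r$. In this case the volume is also bounded in terms of the surgered manifold alone.
\end{enumerate}
Each manifold on the list may serve as $N$ in Theorem~\ref{Thm:Main}, for $g=2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $Y$ be a one-holed torus, with a basepoint on its boundary. Let $G=\pi_1(Y)=\langle x,y\rangle$, so that the boundary is $c=xyx^{-1}y^{-1}$.

Let $S$ be a surface of genus $g$ with one boundary component, again with a basepoint on its boundary. Choose disjoint copies $Y_1,\dots,Y_g$ of $Y$ in $S$, joined to the basepoint by arcs $t_1,\dots,t_g$ with disjoint interiors. Then
\[
F=\pi_1(S)=G_1*\dots*G_g,
\]
where $G_i$ is a copy of $G$. For $z\in G$ we write $z_i$ for its copy in $G_i$. We order the arcs so that $\bdy S$ represents $\lambda=c_1c_2\cdots c_g$.

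We identify the mapping class group of $S$, relative to the boundary, with the stabiliser of $\lambda$ in $\operatorname{Aut}(F)$; see~\cite[Section~5.7]{ZVC}. Likewise the mapping class group $\calM$ of $Y$ is the stabiliser of $c$ in $\operatorname{Aut}(G)$. For $B\in\calM$ we define endomorphisms $\rho_B$ and $\psi$ of $F$.
\begin{align*}
\rho_B(z_i)&=z_{i+1}\quad(i<g), & \rho_B(z_g)&=\lambda^{-1}B(z)_1\,\lambda,\\
\psi(x_1)&=\lambda x_1\lambda^{-1}, & \psi(y_1)&=x_1y_1x_1^{-1}\lambda^{-1},\\
\psi(z_i)&=x_1z_ix_1^{-1}\quad(i>1).
\end{align*}
Set $W=c_2\cdots c_g=c_1^{-1}\lambda$. Multiplying out gives
\begin{equation}\label{Eqn:Boundary}
\psi(c_1)=\lambda x_1\lambda^{-1}c_1x_1^{-1}=c_1\cdot Wx_1W^{-1}\cdot x_1^{-1}.
\end{equation}
Thus $\psi(\lambda)=\lambda$. Also $\rho_B(\lambda)=W\lambda^{-1}c_1\lambda=\lambda$. Since $\lambda$ lies in both images, both maps are surjective. So both are automorphisms of $F$, and hence mapping classes. The first permutes the handles $Y_i$ cyclically. The second pushes the boundary of $S$ once around the loop $x_1$.

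We take
\[
\phi_B=\psi\circ\rho_B.
\]
Let $M_B$ be the closed three-manifold given by the open book $(S,\phi_B)$. Let $K_B\subset M_B$ be its binding.

\begin{claim}\label{Clm:Group}
The open books $(S,\phi_B)$ and $(Y,B)$ give three-manifolds with isomorphic fundamental groups.
\end{claim}

\begin{proof}
The group $\pi_1(M_B)$ is the quotient of $F$ by the relations $z_i=\phi_B(z_i)$. For $i<g$ these read $z_{i+1}=x_1^{-1}z_ix_1$. They eliminate $G_2,\dots,G_g$. The resulting quotient map $\pi\colon F\to G$ is given by $\pi(z_i)=x^{1-i}zx^{i-1}$.

Set $\bar x=yx^{-1}y^{-1}$, so that $c=x\bar x$. Set $p=x\bar x^{\,g}$. We have $\pi(c_i)=x^{2-i}\,\bar x\,x^{i-1}$. The product of these telescopes, giving $\pi(\lambda)=px^{g-1}$. Therefore
\[
\pi\psi(x_1)=pxp^{-1}\qquad\text{and}\qquad
\pi\psi(y_1)=xyx^{-g}p^{-1}=pyp^{-1}.
\]
So $\pi\psi(z_1)=pzp^{-1}$ for all $z\in G$. It follows that
\[
\pi\phi_B(z_g)=\pi(\lambda)^{-1}\,p\,B(z)\,p^{-1}\,\pi(\lambda)=x^{1-g}B(z)\,x^{g-1}.
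\]
As $\pi(z_g)=x^{1-g}zx^{g-1}$, the remaining relations are $z=B(z)$. These present the group of the open book $(Y,B)$.
\end{proof}

\begin{claim}\label{Clm:Surgery}
The longitudinal surgery on $K_B$ depends only on the conjugacy class of $B$ in $\calM$.
\end{claim}

\begin{proof}
Let $\hat S$ be the closed surface obtained by capping off $S$. The surgered manifold is the mapping torus of the class induced by $\phi_B$ on $\hat S$. Setting $\lambda=1$, we see that $\psi$ acts on $\pi_1(\hat S)$ as conjugation by $x_1$. So $\psi$ is trivial in the mapping class group of $\hat S$~\cite[Theorem~8.1]{FM}.

For $h\in\calM$, let $\hat h$ be the mapping class of $S$ that acts as $h$ on every $G_i$. Then $\hat h\rho_B\hat h^{-1}=\rho_{hBh^{-1}}$. The claim follows.
\end{proof}

Note also that $\rho_B^g(z_i)=\lambda^{-1}B(z)_i\lambda$ for all $i$. So the $g^{\rm th}$ power of the capped monodromy acts as $B$ on each handle. This gives the description of $N$ promised above.

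The curve graph of $Y$ is the Farey graph. Let $d(B)$ be the distance in this graph between the curves $x$ and $B(x)$. We now show that $d(B)$ controls the geometry of $K_B$.

We recall the facts about subsurface projection that we need. Curves are simple, essential, and non-peripheral. A curve \emph{cuts} a one-holed torus $Z\subset S$ if it cannot be isotoped out of $Z$. For curves or pants decompositions cutting $Z$, we write $d_Z(\cdot,\cdot)$ for the diameter of the union of their projections to the curve graph of $Z$. There is a constant $\kappa$, depending only on $g$, with the following properties.
\begin{enumerate}
\item[(a)] If $\alpha$ and $\beta$ are disjoint or equal, and both cut $Z$, then $d_Z(\alpha,\beta)\le\kappa$. See~\cite[Lemma~2.3]{MM}.
\item[(b)] If $\bdy Z$ and $\bdy Z'$ intersect essentially, and $\alpha$ cuts both $Z$ and $Z'$, then at least one of $d_Z(\alpha,\bdy Z')$ and $d_{Z'}(\alpha,\bdy Z)$ is at most $\kappa$. See~\cite[Theorem~4.3]{Behrstock}.
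\item[(c)] Suppose that pants decompositions $P$ and $P'$ are at distance $\ell$ in the pants graph. Then the sum of those $d_Z(P,P')$ that exceed $\kappa$ is at most $\kappa\ell+\kappa$. See~\cite[Theorem~6.12 and Section~8]{MM}.
\end{enumerate}

For the next two claims we assume that $d(B)>6\kappa$, and we write $\phi=\phi_B$. For $j\in\ZZ$ define
\[
Z_j=\phi^{gj}(Y_1),\qquad \gamma_j=\bdy Z_j.
\]

\begin{claim}\label{Clm:Chain}
The curves $\gamma_j$ pairwise intersect. The number $D=d_{Z_0}(\gamma_{-1},\gamma_1)$ is at least $d(B)-2\kappa$. Whenever $i<j$ we have
\[
d_{Z_j}(\gamma_i,\gamma_{j-1})\le\kappa\qquad\text{and}\qquad d_{Z_i}(\gamma_j,\gamma_{i+1})\le\kappa.
\]
\end{claim}

\begin{proof}
For $i<g$ the element $\phi(z_i)$ is conjugate to $z_{i+1}$, so $\phi(Y_i)=Y_{i+1}$. Also $\phi^g(z_1)$ is conjugate to $\psi(B(z)_1)$, so $Z_1=\psi(Y_1)$. Since $\psi(x_1)$ is conjugate to $x_1$, the curve $x_1$ lies in both $Z_0$ and $Z_1$. Applying $\phi^{-g}$, we find that the curve $B^{-1}(x)_1$ lies in both $Z_{-1}$ and $Z_0$.

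Suppose that $\gamma_0$ and $\gamma_1$ are disjoint. As $Z_0$ and $Z_1$ share a curve, one of them contains the other, so they are isotopic. However, \eqref{Eqn:Boundary} shows that $\psi(c_1)$ is not conjugate into $G_1$. Thus $\gamma_0$ meets $\gamma_1$, and so $\gamma_j$ meets $\gamma_{j+1}$ for all $j$. By~(a) we have $D\ge d(B)-2\kappa>4\kappa$.

We prove the rest by induction on $j-i$. The base case follows from~(a). Suppose that $j-i\ge2$. By induction $d_{Z_{j-1}}(\gamma_i,\gamma_{j-2})\le\kappa$. Therefore
\[
d_{Z_{j-1}}(\gamma_i,\gamma_j)\ge D-\kappa>\kappa.
\]
By~(a) the curves $\gamma_i$ and $\gamma_j$ intersect, so $\gamma_i$ cuts $Z_j$. Now~(b), applied to $Z_{j-1}$ and $Z_j$, gives the first inequality. The second is proved in the same way.
\end{proof}

\begin{claim}\label{Clm:PseudoAnosov}
The mapping class $\phi$ is pseudo-Anosov.
\end{claim}

\begin{proof}
If not, then there is a curve $\alpha$ and some $e>0$ with $\phi^{ge}(\alpha)=\alpha$.

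Suppose first that some curve in the orbit of $\alpha$ cuts $Y_1=Z_0$. We may assume that $\alpha$ does. Then $\alpha$ cuts $Z_j$ for every multiple $j$ of $e$. One of $d_{Z_0}(\alpha,\gamma_{-1})$ and $d_{Z_0}(\alpha,\gamma_1)$ is at least $D/2$. If it is the first, then for every positive multiple $j$ of $e$ we have
\[
d_{Z_j}(\alpha,\gamma_0)\ge d_{Z_j}(\alpha,\gamma_{j-1})-\kappa\ge D/2-\kappa>\kappa.
\]
If it is the second, we get the same bound for every negative multiple. The $Z_j$ are distinct, by Claim~\ref{Clm:Chain}. Extending $\alpha$ and $\gamma_0$ to pants decompositions, we contradict~(c).

So no curve in the orbit of $\alpha$ cuts any of $Y_1,\dots,Y_g$ or $Z_1$. In particular, $\alpha$ lies in the planar surface $S-\bigcup Y_i$. It bounds a subsurface $\Sigma$, missing $\bdy S$, that contains some but not all of the $Y_i$. The same is true of each curve in the orbit. Since $\phi$ permutes the summands $H_1(Y_i)$ cyclically, we may replace $\alpha$ by an iterate and assume that $\Sigma$ contains $Y_1$. Choose $j$ so that $\Sigma$ does not contain $Y_j$.

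The torus $Z_1$ misses $\alpha$ and contains $x_1$, so it lies in $\Sigma$. Now collapse every handle other than $Y_1$ and $Y_j$ to a point. This turns $\Sigma$ into $Y_1$ with a collar attached. So the image of $\psi(c_1)$ in $G_1*G_j$ is conjugate into $G_1$. But by~\eqref{Eqn:Boundary} this image is conjugate to
\[
(x_1^{-1}c_1)\cdot c_j\cdot x_1\cdot c_j^{-1},
\]
which is cyclically reduced, of length four, in the free product. This is a contradiction.
\end{proof}

By Thurston's theorem on mapping tori~\cite[Theorem~5.6]{Thurston}, the complement of $K_B$ is hyperbolic whenever $d(B)>6\kappa$.

\begin{claim}\label{Clm:Volume}
There is a constant $C$, depending only on $g$, such that if $M_B-K_B$ is hyperbolic then
\[
d(B)/C-C\;\le\;\vol(M_B-K_B)\;\le\;C\,d(B)+C.
\]
\end{claim}

\begin{proof}
By work of Brock~\cite[Theorems~1.1 and~2.1]{Brock}, the volume is comparable to the stable translation length of $\phi_B$ in the pants graph, with constants depending only on $g$.

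For the lower bound we may assume that $d(B)>6\kappa$. Let $P$ be a pants decomposition containing $\gamma_0$. Then $\phi_B^{gk}(P)$ contains $\gamma_k$. For $0<j<k$, Claim~\ref{Clm:Chain} gives
\[
d_{Z_j}\big(P,\phi_B^{gk}(P)\big)\ge d_{Z_j}(\gamma_0,\gamma_k)\ge D-2\kappa>\kappa.
\]
By~(c), the stable translation length is at least $(d(B)-4\kappa)/g\kappa$.

For the upper bound, let $B_g$ act as $B$ on $G_g$ and trivially on the other factors. Then $\phi_B=\phi_{\id}\circ B_g$. Fix a pants decomposition $P$ containing $\bdy Y_g$ and $x_g$. Then $B_g$ moves $P$ a distance at most $d(B)$, while $\phi_{\id}$ moves $P$ a fixed distance.
\end{proof}

The last ingredient applies to all knots in $S^3$.

\begin{claim}\label{Clm:Floer}
Suppose that $K\subset S^3$ has genus $g$ and longitudinal surgery $N$. Then the dimension of $\HFK(K)$ is bounded in terms of $g$ and the dimension of $\HF(N)$.
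\end{claim}

\begin{proof}
We use a small piece of linear algebra. Suppose that $V\oplus V'$ is a finite-dimensional chain complex, and that the component of the differential from $V$ to $V$ is zero. Then the differential has rank at most $2\dim V'$. So
\begin{equation}\label{Eqn:Linear}
\dim V\le\dim H_*(V\oplus V')+3\dim V'.
\end{equation}

Let $r_k=\dim\HFK(K,k)$. Recall that $r_{-k}=r_k$, and that $r_k=0$ for $k>g$. Take a reduced model for $\mathit{CFK}^\infty(K)$, with filtration coordinates $(i,j)$ as in~\cite{OSKnot}. Fix $s$ with $0\le s<g$. Let $A_s$ be the quotient complex $\{i\ge0\text{ or }j\ge s\}$. Let $Q_s\subset A_s$ be the subcomplex $\{i<0,\ j\ge s\}$.

By the surgery exact triangle~\cite[Section~9]{OSProperties}, the group $\HF(S^3_{2g}(K))$ has dimension at most $H=\dim\HF(N)+2g$. By the large surgery formula~\cite[Section~4]{OSKnot}, one of its summands is the homology of the kernel of $U$ on $A_s$. So the kernel of $U$ on $H_*(A_s)$ has dimension at most $H$.

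The quotient $A_s/Q_s$ computes $\mathit{HF}^+(S^3)$, which is a single tower. The quotient map is an isomorphism in high degrees, so it is surjective on homology. Thus $H_*(Q_s)$ is a submodule of $H_*(A_s)$. As $U^g$ annihilates $Q_s$, we deduce that $\dim H_*(Q_s)\le gH$.

A generator in Alexander grading $k>s$ contributes $k-s$ basis elements to $Q_s$. Those with $k=s+1$ all lie at $(i,j)=(-1,s)$, so there are no differentials among them. By~\eqref{Eqn:Linear},
\[
r_{s+1}\le gH+3\sum_{k>s+1}(k-s)\,r_k.
\]
Downward induction on $s$ now bounds $r_g,\dots,r_1$.

Finally, $\HFK(K)$ carries a differential that strictly lowers the Alexander grading and has one-dimensional homology. So~\eqref{Eqn:Linear} bounds $r_0$ as well.
\end{proof}

We now assemble the knots. Let $B_0\in\calM$ be the monodromy of a trefoil or of the figure-eight knot. For example, we may take $B_0(x)=y^{-1}$ and $B_0(y)=yx$.

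Choose an irrational number $\xi$ not fixed by the action of $B_0$ on slopes. Choose $h_n\in\calM$ so that the slope of $h_n(x)$ tends to $\xi$. Set $B_n=h_n^{-1}B_0h_n$. Infinitely many pairwise disjoint Farey edges separate $\xi$ from $B_0(\xi)$. Each of them eventually separates $h_n(x)$ from $B_0h_n(x)$. Thus $d(B_n)$ tends to infinity.

By Claim~\ref{Clm:Group} the manifold $M_{B_n}$ is simply connected. By the Poincar\'e conjecture~\cite{MorganTian} it is the three-sphere. Set $K_n=K_{B_n}$. This gives~\eqref{Itm:Fibred}. After discarding finitely many terms, Claims~\ref{Clm:PseudoAnosov} and~\ref{Clm:Volume} give~\eqref{Itm:Volume}. Claim~\ref{Clm:Surgery} gives~\eqref{Itm:Surgery}. By Claim~\ref{Clm:Floer} there are only finitely many possibilities for the dimensions in~\eqref{Itm:Floer}. Passing to a subsequence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:GenusTwo}]
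We keep the notation above, with $g=2$. The only genus one fibred knots in $S^3$ are the two trefoils and the figure-eight knot~\cite[Chapter~5]{BZ}. Their monodromies give three conjugacy classes in $\calM$. Our list consists of the corresponding manifolds from Claim~\ref{Clm:Surgery}. The last sentence of the theorem was proved just above.

Let $\phi$ be the monodromy of $K$. Suppose that $\phi(Z)$ meets $Z$ essentially for every essential subsurface $Z$ other than an annulus or a pair of pants. Then a result of Aougab, Futer, and Taylor~\cite[Corollary~1.8 and Remark~1.9]{AFT} bounds the volume by a uniform multiple of $\log r$. By Claim~\ref{Clm:Floer}, the longitudinal surgery bounds $r$. So in this case we are done.

Otherwise there is such a subsurface $Z$ that is disjoint from $\phi(Z)$. Since $\chi(S)=-3$, we have $\chi(Z)=-1$. So $Z$ is a one-holed torus. After conjugating $\phi$ we may assume that $Z=Y_1$ and $\phi(Y_1)=Y_2$.

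Let $T$ be the closure of $S-Y_2$. Its fundamental group is $G_1*\langle c_2\rangle$. The arc $\phi(t_1)$ lies in $T$. So there are elements $\omega\in G_1*\langle c_2\rangle$ and $E\in\calM$ such that
\begin{equation}\label{Eqn:Word}
\phi(z_1)=\omega\,E(z)_2\,\omega^{-1}\qquad\text{for all }z\in G.
\end{equation}

\begin{claim}\label{Clm:Word}
The element $\omega$ lies in $G_1\cdot\langle c_2\rangle$.
\end{claim}

\begin{proof}
Regard $Y_2$, lying in a fibre, as a Seifert surface for a knot $J\subset S^3$. Let $X$ be the exterior of this Seifert surface.

By van Kampen's theorem, $\pi_1(X)$ is the quotient of $F$ by the relations $z=\phi(z)$ for $z\in\pi_1(T)$. As $\phi$ fixes $\lambda=c_1c_2$, we need only the relations with $z\in G_1$. Write $a$ for $c_2$, and regard $\omega$ as a word in $x$, $y$, and $a$. Using~\eqref{Eqn:Word} to eliminate $G_2$, we obtain
\[
\pi_1(X)=\langle x,y,a\mid c^{-1}\omega a\omega^{-1}\rangle.
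\]
Up to conjugacy, the fundamental group of one side of $Y_2$ maps to $\langle x,y\rangle$.

Perform longitudinal surgery on $J$ and cut along the capped-off torus. The resulting manifold is $X$ with a two-handle attached along $c$. Killing $c$ also kills $a$. So this manifold has fundamental group $\ZZ^2$, carried by one of its two boundary tori. By the Poincar\'e conjecture and~\cite[Chapter~10]{Hempel}, it is a product.

Thus the longitudinal surgery on $J$ is a torus bundle. By Gabai's theorem~\cite[Corollaries~8.3 and~8.19]{Gabai}, the knot $J$ is fibred of genus one. So $Y_2$ is a fibre, and $G\to\pi_1(X)$ is an isomorphism.

Let $b\in G$ be the element equal to $a$ in $\pi_1(X)$. Then $ab^{-1}$ and $c^{-1}\omega a\omega^{-1}$ have the same normal closure in $G*\langle a\rangle$. By a theorem of Magnus~\cite[Proposition~II.5.8]{LS} they are conjugate, up to inversion. If $\omega$ were not in $G\cdot\langle a\rangle$, then the cyclic reduction of $c^{-1}\omega a\omega^{-1}$ would have at least three syllables in $\langle a\rangle$. This proves the claim.
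\end{proof}

\begin{claim}\label{Clm:Classify}
The monodromy $\phi$ is conjugate to $\phi_B$ for some $B\in\calM$.
\end{claim}

\begin{proof}
Absorbing a power of $c_2$ into $E$, we may assume that $\omega\in G_1$. Conjugating $\phi$ by a mapping class supported in $Y_2$, we may also assume that $E=\id$.

Cut $T$ along an arc that runs beside $t_2$ and misses $Y_1\cup t_1\cup t_2$. This leaves a one-holed torus $T'$ with fundamental group $G_1$. As $\omega\in G_1$, the embedded arc $\phi(t_1)$ is homotopic, and so isotopic, into $T'$. Here we allow its endpoint to slide along $\bdy Y_2$.

Suppose that this arc separates $T'$. Then it is parallel into $\bdy T'$, so it can be isotoped into the pair of pants $P=S-(Y_1\cup Y_2)$. Now $P$ is a regular neighbourhood of $\bdy S\cup t_1\cup\bdy Y_1$. It is also a regular neighbourhood of $\bdy S\cup\phi(t_1)\cup\bdy Y_2$. So $\phi$ preserves $P$, contrary to the hyperbolicity of $K$.

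Thus the arc is non-separating. The arc $\phi_{\id}(t_1)$ is also non-separating in $T'$, since its word is $x_1$. The mapping class group of $T'$ acts transitively on non-separating arcs with given endpoints. So, after conjugating $\phi$ by a suitable $\hat h$, we have $\omega=x_1$.

Now $\phi_{\id}^{-1}\circ\phi$ is the identity on $G_1$. It is therefore supported in the complement of $Y_1\cup t_1$, which is a one-holed torus with fundamental group $G_2$. If it acts there as $B$, then $\phi=\phi_B$.
\end{proof}

By Claim~\ref{Clm:Group}, the open book $(Y,B)$ is the three-sphere. So $B$ lies in one of our three conjugacy classes, and the longitudinal surgery on $K$ is on the list. This proves~\eqref{Itm:List}.

It remains to prove~\eqref{Itm:Bigraded} for the knots $K_B$. Let $q$ be the algebraic intersection number of $x$ and $B(x)$. It is non-zero, because $B$ fixes no slope.

\begin{claim}\label{Clm:Maslov}
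The difference between $|m|$ and $|q|$ is bounded independently of $B$.
\end{claim}

\begin{proof}
The grading $m$ is the Hopf invariant of the open book~\cite[Section~4]{OSContact}. That is, up to a sign and an additive constant, it is the invariant $d_3$ of the supported contact structure.

On $\pi_1(\hat S)$, the map $\psi$ is conjugation by the simple loop $x_1$. So it is a point push. By~\cite[Fact~4.7]{FM} we have
\[
\psi=\tau_u^{\epsilon}\,\tau_v^{-\epsilon}\,\tau_{\bdy S}^{k}.
\]
Here $\tau$ denotes a Dehn twist, $\epsilon=\pm1$ and $k$ are fixed, $u$ is the curve $x_1$, and $u\cup v\cup\bdy S$ bounds a pair of pants. We orient $u$ and $v$ so that they are homologous.

Let $M'$ be the manifold given by the open book with monodromy $\rho'=\tau_{\bdy S}^k\,\rho_B$. Since $\det(1-\rho'_*)=\det(1-B_*)=\pm1$, it is a homology sphere. This open book depends only on the conjugacy class of $B$, so its invariant $d_3$ takes at most three values.

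Realise $u$ and $v$ as Legendrian curves on nearby pages of $M'$. The contact structure supported by $\phi_B$ is obtained by contact $(\mp\epsilon)$--surgery on them~\cite[Section~5]{Etnyre}. Let $\Lambda$ be the linking matrix of the surgery and $R$ the vector of rotation numbers. The surgery changes $d_3$ by $\frac14R^t\Lambda^{-1}R$, plus terms bounded by the number of components. See~\cite[Section~3]{DGS}; the computation there takes place on the surgery cobordism, and applies in any homology sphere.

We first find $R$. A trivialisation of the contact structure on $M'$ induces a framing of $S$ invariant under $\rho'$. The rotation numbers are winding numbers for this framing. The invariant framing is unique up to homotopy, as $1-\rho'_*$ is invertible.

Consider the framing in which $x_1,y_1,x_2,y_2$ have winding number zero. In it, every non-separating curve of $Y_1$ or $Y_2$ has winding number zero. So this framing is the invariant one, and $u$ has rotation number zero. Applying the Poincar\'e--Hopf theorem to $S$, and to the pair of pants, shows that $v$ has rotation number $\pm(\chi(S)+1)=\pm2$.

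We next find $\Lambda$. Let $\ell$ be the value of the Seifert form of $M'$ on $(u,u)$. Writing $\cdot$ for the intersection pairing, we have
\[
\ell=\pm\,u\cdot(1-\rho'_*)^{-1}u=\pm\,x\cdot(1-B_*)^{-1}x=\pm q.
\]
The last step uses the identity $(1-B_*)^{-1}=\pm(1-B_*^{-1})$. Since $u$ and $v$ are homologous in the page,
\[
\Lambda=\begin{pmatrix}\ell-\epsilon&\ell\\ \ell&\ell+\epsilon\end{pmatrix}.
\]
This has determinant $-1$. So $\frac14R^t\Lambda^{-1}R=\epsilon-\ell$, and the claim follows.
\end{proof}

Slopes with intersection number $q$ are at distance at most $1+\log_2|q|$ in the Farey graph. So~\eqref{Itm:Bigraded} follows from Claim~\ref{Clm:Maslov} and the upper bound in Claim~\ref{Clm:Volume}.
\end{proof}

\begin{remark}[What remains open]
Theorem~\ref{Thm:Main}\eqref{Itm:Floer} says nothing about Maslov gradings. In genus two, Theorem~\ref{Thm:GenusTwo} shows that they must diverge along the sequence. We do not know whether the bigraded knot Floer homology bounds the volume of fibred knots of higher genus.

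Our manifolds $N$ contain essential tori. We do not know whether a hyperbolic manifold can be the longitudinal surgery on fibred knots of unbounded volume. By Theorem~\ref{Thm:GenusTwo}, this cannot happen in genus two. In any genus, it cannot happen when the capped monodromy is strongly irreducible. For then the monodromy of the knot is also strongly irreducible, and we may combine Claim~\ref{Clm:Floer} with~\cite[Corollary~1.8]{AFT}.
\end{remark}

\begin{remark}[Other work]\label{Rem:Other}
Osoinach~\cite{Osoinach} gave the first infinite families of knots sharing a longitudinal surgery. Teragaito~\cite{Teragaito} and Abe, Jong, Luecke, and Osoinach~\cite{AJLO} treated other integral slopes. Abe and Tagami~\cite{AbeTagami} studied fibred examples, and told them apart using $d_3$; Claim~\ref{Clm:Maslov} is a computation of the same kind. Each of these families is obtained by twisting along a fixed annulus. Its members are thus Dehn fillings of a single link complement, and have bounded volume. The same is true of the families with identical knot Floer homology that Hedden and Watson~\cite{HeddenWatson} obtain by twisting a band. By contrast, the knots of Theorem~\ref{Thm:Main} cannot be obtained by filling finitely many link complements.

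Aougab, Futer, and Taylor~\cite[Proposition~1.2]{AFT} already note that, without strong irreducibility, the number of fixed points of a pseudo-Anosov map need not control its translation length. Their examples are on closed surfaces of large genus. Baldwin, Hanselman, and Sivek~\cite{BHS} obtain volume bounds for fibred knots using the knot Floer homology of cyclic branched covers.

Our construction borrows from several sources. The map $\rho_B$ is modelled on the monodromy of a cable, as described by Baker, Etnyre, and Van Horn-Morris~\cite{BEVHM}. Pushing the boundary along a simple loop is a form of annulus twist, though here the annulus varies and is knotted. The cancellation in Claim~\ref{Clm:Group} was suggested by Ni's theorem~\cite{Ni} on knots in product manifolds with product surgeries. Baker~\cite{Baker} used curves with long continued fractions, on the fibre of a genus one knot, to produce large volume. Conjugating one factor of a monodromy, while fixing the ambient manifold, is the strategy of~\cite{BFPS}. Claim~\ref{Clm:Chain} is a standard use of Behrstock's inequality; compare Clay, Leininger, and Mangahas~\cite{CLM}.
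\end{remark}

\end{document}
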